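\documentclass[letterpaper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\newtheorem{X}{X}[section]
\newtheorem{hypothesis}[X]{Hypothesis}
\newtheorem{proposition}[X]{Proposition}
\newtheorem{theorem}[X]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[X]{Remark}
\newcommand{\cE}{\mathcal E}

\title[Fiorilli's non-vanishing theorem]{A short proof of Fiorilli's non-vanishing theorem for Dirichlet $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fiorilli proved that GRH and a conjecture of Montgomery type on non-real zeros force $L(\frac12,\chi)\neq 0$ for all but $O_\epsilon(Q^{\frac32+\epsilon})$ characters of modulus at most $Q$. We give a short proof, with multiplicities, by summing $\Lambda(qr+1)$ over a rectangle by rows and by columns. The only analytic input is the classical explicit formula, and the conjecture is needed only on average over $q\leq (2x)^{\frac12}$.
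\end{abstract}

\maketitle

\section{Introduction and statement of results}

No Dirichlet $L$-function is expected to vanish at $s=\frac12$. For real characters this is a conjecture of Chowla \cite{Ch}, and Soundararajan \cite{So} has confirmed it for at least $\frac78$ of the characters $\chi_{8d}$ with $d$ odd and squarefree. Among the primitive characters to a large modulus, Iwaniec and Sarnak \cite{IS} obtained the non-vanishing proportion $\frac13$. Later results include the proportion $\frac5{13}$ of Khan, Mili\'cevi\'c and Ngo \cite{KMN} for prime moduli, and a proportion slightly above $\frac12$, due to Pratt \cite{Pr}, on average over the modulus.

Much more follows from conjectures on primes in arithmetic progressions. Montgomery's Conjecture, as corrected by Friedlander and Granville \cite{FG}, predicts that $\psi(x;q,a)$ differs from $x/\phi(q)$ by $O_\epsilon(x^{\frac12+\epsilon}q^{-\frac12})$. Fiorilli \cite{F2} pointed out that the heuristic behind this prediction already presupposes the absence of central zeros. He therefore proposed a version which concerns only the oscillating sum
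$$E(x;q,a):=\frac1{\phi(q)}\sum_{\substack{\chi\bmod q\\ \chi\neq\chi_0}}\overline\chi(a)\sum_{\rho_\chi\notin\mathbb R}\frac{x^{\rho_\chi}}{\rho_\chi}\qquad(x\geq2).$$
Here $\rho_\chi$ runs over the zeros of $L(s,\chi)$ with $0<\Re(\rho_\chi)<1$, counted with multiplicity and ordered by $|\Im(\rho_\chi)|$. His conjecture involves a parameter $0<\eta<1$.

\begin{hypothesis}[Modified Montgomery Conjecture]\label{hyp}
For every $\epsilon>0$, the bound
\begin{equation}\label{eq hyp}
E(x;q,a)\ll_\epsilon x^{\frac12+\epsilon}q^{-\frac12}
\end{equation}
holds uniformly for $q\leq x^\eta$ and $(a,q)=1$.
\end{hypothesis}

Write $z(\chi):=\operatorname{ord}_{s=\frac12}L(s,\chi)$. Our purpose is to give a simpler proof of the main result of \cite{F2}.

\begin{theorem}[Fiorilli]\label{main}
Suppose that GRH is true and that Hypothesis \ref{hyp} holds with some $\eta\in(\frac12,1)$. Then for every $\epsilon>0$ and all $Q\geq1$,
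\begin{equation}\label{eq main}
\frac1{Q^2}\sum_{q\leq Q}\sum_{\chi\bmod q}z(\chi)\ll_\epsilon\frac1{Q^{\frac12-\epsilon}}.
\end{equation}
\end{theorem}

Implied constants may depend on $\eta$ and on the constants in the hypotheses. Fiorilli notes that \eqref{eq hyp} is required only for $a=1$ and on average over $q$. We recover this refinement in the following form, which has no absolute values and a shorter range of moduli.

\begin{theorem}\label{average}
Fix $\frac12\leq\theta<1$ and $x_0\geq2$. Suppose that GRH is true and that for every $\epsilon>0$,
\begin{equation}\label{eq average}
\sum_{q\leq D}E(x;q,1)\ll_\epsilon x^{\theta+\epsilon}\qquad\big(x\geq x_0,\ D\leq(2x)^{\frac12}\big).
\end{equation}
Then the left hand side of \eqref{eq main} is $O_\epsilon(Q^{2\theta-2+\epsilon})$ for every $\epsilon>0$.
\end{theorem}

The averaged form of \eqref{eq hyp} is the bound $\sum_{q\leq D}E(x;q,1)\ll_\epsilon x^{\frac12+\epsilon}D^{\frac12}$ for $D\leq x^\eta$. When $\eta>\frac12$ it gives \eqref{eq average} with $\theta=\frac34$, and hence \eqref{eq main}.

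Both theorems come from one relation between central and non-real zeros. To state it, we set
$$Z(q):=\sum_{\chi\bmod q}z(\chi),\qquad F(Q):=\frac1{Q^{\frac12}}\sum_{q\leq Q}\frac{q^{\frac12}Z(q)}{\phi(q)},\qquad \cE(U,V):=\sum_{q\leq U}E(qV;q,1).$$
Since $Z(q)\geq0$ and $\phi(q)\leq q$, we have
\begin{equation}\label{eq positivity}
\sum_{q\leq Q}Z(q)\leq QF(Q).
\end{equation}

\begin{proposition}\label{prop}
Under GRH, we have for all real $Q\geq2$ that
\begin{equation}\label{eq prop}
2\sqrt2\,Q\big(F(2Q)-F(Q)\big)=\cE(Q,2Q)-\cE(2Q,Q)+O\big(Q(\log Q)^3\big).
\end{equation}
\end{proposition}

\begin{remark}
Two ideas are taken from \cite{F2}. One is that central zeros all contribute to $\psi(x;q,1)$ with the same sign. The other is to exchange $q$ and $r$ in $n=qr+1$, which is the divisor switching used by Hooley \cite{H}. In \cite{F2} the exchange is made under a hyperbola $qr+1\leq x$. The main terms are then evaluated with asymptotic formulas from \cite{F1}, and the resulting bound is fed back into the argument until the exponent reaches $\frac12$. The number of rounds is unbounded as $\eta\to\frac12$.

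Our change is to make the exchange in a rectangle with sides $Q$ and $2Q$, keeping the central zeros on both sides of the identity. The main terms then cancel without being evaluated, and the central zeros leave a difference which telescopes. In particular we do not need, and do not reprove, the asymptotic formula in \cite{F2} for the first moment of primes in progressions.
\end{remark}

\begin{remark}
Drappeau and Fiorilli \cite{DF} carry a single exceptional real zero through a divisor switch in their study of that first moment. Kandhil, Languasco and Moree \cite{KLM} show that only $O_\epsilon(q^{\frac12+\epsilon})$ characters to each modulus $q$ have $L(\frac12,\chi)=0$, assuming GRH and a pair correlation conjecture. That conjecture includes the central zeros and extends to $q\leq x^{1-\epsilon}$, so their result does not address the implication in Theorem \ref{main}.
\end{remark}

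\section{An application of divisor switching}

Here we prove Proposition \ref{prop} and Theorem \ref{main}. We quote the explicit formula in the following classical form.\footnote{See \cite[Chapters 18 and 19]{Da}. For primitive $\chi$ the constant term in the explicit formula is $O(\log q)+\sum_{|\Im(\rho_\chi)|<1}1/\rho_\chi$, which is $O(\log q)$ under GRH. Passing to an induced character changes $\psi(x,\chi)$ by $O(\log q\log x)$.} Under GRH, for $x\geq2$ and $\chi\bmod q$, the sum $\psi(x,\chi):=\sum_{n\leq x}\chi(n)\Lambda(n)$ satisfies
$$\psi(x,\chi)=\begin{cases}x+O\big(x^{\frac12}(\log qx)^2\big)&\text{if }\chi=\chi_0,\\[2pt] -\sum_{\rho_\chi}x^{\rho_\chi}/\rho_\chi+O\big((\log qx)^2\big)&\text{if }\chi\neq\chi_0.\end{cases}$$
Every real $\rho_\chi$ equals $\frac12$, and $z(\chi_0)=0$ because $\zeta(\frac12)\neq0$. Averaging over $\chi$ therefore gives
\begin{equation}\label{eq explicit}
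\psi(x;q,1)=\frac{x-2x^{\frac12}Z(q)}{\phi(q)}-E(x;q,1)+O\bigg(\Big(1+\frac{x^{\frac12}}{\phi(q)}\Big)(\log qx)^2\bigg).
\end{equation}
We also use the elementary bound
\begin{equation}\label{eq phi}
\sum_{d\leq y}\frac1{\phi(d)}\leq\prod_{p\leq y}\Big(1+\frac p{(p-1)^2}\Big)\ll\log y\qquad(y\geq2).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop}]
Let $(U,V)$ be either $(2Q,Q)$ or $(Q,2Q)$, and put
$$T(U,V):=\sum_{1\leq q\leq U}\ \sum_{1\leq r\leq V}\Lambda(qr+1),\qquad M(U):=\sum_{q\leq U}\frac q{\phi(q)}.$$
The sum over $r$ equals $\psi(qV+1;q,1)=\psi(qV;q,1)+O(\log Q)$. We apply \eqref{eq explicit} with $x=qV\leq2Q^2$ and sum over $q\leq U$, bounding the errors by \eqref{eq phi}. As $(UV)^{\frac12}=\sqrt2\,Q$, this gives
$$T(U,V)=VM(U)-2\sqrt2\,QF(U)-\cE(U,V)+O\big(Q(\log Q)^3\big).$$
Exchanging $q$ and $r$ shows that $T(2Q,Q)=T(Q,2Q)$. Hence
$$2\sqrt2\,Q\big(F(2Q)-F(Q)\big)=Q\big(M(2Q)-2M(Q)\big)+\cE(Q,2Q)-\cE(2Q,Q)+O\big(Q(\log Q)^3\big).$$
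Finally, $q/\phi(q)=\sum_{d\mid q}\mu^2(d)/\phi(d)$ and $\lfloor2t\rfloor-2\lfloor t\rfloor\in\{0,1\}$, so by \eqref{eq phi},
\[M(2Q)-2M(Q)=\sum_{d\leq2Q}\frac{\mu^2(d)}{\phi(d)}\bigg(\Big\lfloor\frac{2Q}d\Big\rfloor-2\Big\lfloor\frac Qd\Big\rfloor\bigg)\ll\log Q.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Q\geq Q_0:=2^{1/(2\eta-1)}$. The right hand side of \eqref{eq prop} contains at most $3Q$ terms $E(x;q,1)$, and each of them has
$$Q\leq x\leq2Q^2,\qquad x/q\leq2Q,\qquad q\leq(2x)^{\frac12}\leq x^\eta.$$
By Hypothesis \ref{hyp} each term is $O_\epsilon(Q^{\frac12+\epsilon})$, and so
$$F(2Q)-F(Q)\ll_\epsilon Q^{\frac12+\epsilon}.$$
Adding these bounds for $Q=Q_0,2Q_0,\dots,2^{k-1}Q_0$, we find that $F(2^kQ_0)\ll_\epsilon(2^kQ_0)^{\frac12+\epsilon}$. By \eqref{eq positivity}, this proves \eqref{eq main} for $Q=2^kQ_0$. The general case follows since $\sum_{q\leq Q}Z(q)$ is nondecreasing in $Q$.
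\end{proof}

\section{Montgomery's Conjecture on average}

In $\cE(U,V)$ the point $x=qV$ moves with $q$, whereas in \eqref{eq average} it is fixed. One integration removes this difference. Note that $E(x;q,1)$ is measurable in $x$, and is locally bounded by \eqref{eq explicit}.

\begin{proof}[Proof of Theorem \ref{average}]
Let $Q\geq x_0$, and let $(u,v)$ be either $(2,1)$ or $(1,2)$. Substituting $x=qvt$ in the term indexed by $q$, we obtain
$$\int_Q^{2Q}\cE(ut,vt)\frac{dt}t=\int_Q^{8Q^2}\sum_{\substack{x/(2vQ)\leq q\leq x/(vQ)\\ q\leq(ux/v)^{1/2}}}E(x;q,1)\,\frac{dx}x.$$
The inner sum runs over an interval of moduli not exceeding $(2x)^{\frac12}$, so it is a difference of two sums covered by \eqref{eq average}. The integral is therefore $O_\epsilon(Q^{2\theta+\epsilon})$.

Now put $G(Q):=\int_1^2F(Qs)\,ds$. We replace $Q$ by $t$ in \eqref{eq prop} and integrate against $dt/t$ over $[Q,2Q]$. Since $2\theta\geq1$, this gives
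$$G(2Q)-G(Q)=\frac1Q\int_Q^{2Q}\big(F(2t)-F(t)\big)\,dt\ll_\epsilon Q^{2\theta-1+\epsilon}.$$
The exponent is positive, so telescoping yields $G(Q)\ll_\epsilon Q^{2\theta-1+\epsilon}$ for $Q=2^kx_0$. By \eqref{eq positivity} we have $\sum_{q\leq Q}Z(q)\leq2QF(Qs)$ for each $s\in[1,2]$. Thus for these $Q$,
$$\sum_{q\leq Q}Z(q)\leq2QG(Q)\ll_\epsilon Q^{2\theta+\epsilon},$$
and monotonicity extends the bound on the sum to all $Q\geq1$.
\end{proof}

\end{document}
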